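\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A direct proof for stationary mean field games]{A direct proof of existence for some stationary second order mean field games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M\'esz\'aros and Silva on the existence of weak solutions to stationary second order Mean Field Games with Neumann boundary conditions, with or without a density constraint. The Hamiltonian has growth of order $q'=q/(q-1)$, where $q$ exceeds the dimension, and the coupling is the derivative of a possibly non-convex functional on $W^{1,q}$. The system is obtained by differentiating the cost along segments issuing from a minimizer, and the positivity of the density up to the boundary comes from a single test function. Neither subdifferential calculus nor Harnack's inequality is used. The argument allows Hamiltonians that are only measurable in space, and domains of class $C^1$.
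\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the stationary Mean Field Game (MFG) system
\begin{equation}\label{MFG1}\tag{MFG$_1$}
\left\{
\begin{array}{ll}
-\Delta u+H(\cdot,\nabla u)+\lambda=D\cF(m) & \text{in }\Om,\\[4pt]
-\Delta m-\diver\big(m\nabla_\xi H(\cdot,\nabla u)\big)=0 & \text{in }\Om,\\[4pt]
\int_\Om m\dd x=1,\qquad m>0 & \text{in }\ov\Om,
\end{array}
\right.
\end{equation}
posed in a bounded domain $\Om\subset\R^d$ with the natural (Neumann) boundary conditions. Systems of this kind go back to Lasry and Lions \cite{LL07} and describe equilibria of ergodic games with a continuum of players. The unknowns are the density $m$ of the players, their value function $u$, and the ergodic constant $\lambda$. The coupling is the derivative of a functional $\cF$, which may be non-convex, non-local, or dependent on $\nabla m$; local couplings $f(x,m(x))$ are a special case. If the density may not exceed a given function $\kappa$, a pressure $p$ appears and the system becomes
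\begin{equation}\label{MFG2}\tag{MFG$_2$}
\left\{
\begin{array}{ll}
-\Delta u+H(\cdot,\nabla u)-p+\lambda=D\cF(m) & \text{in }\Om,\\[4pt]
-\Delta m-\diver\big(m\nabla_\xi H(\cdot,\nabla u)\big)=0 & \text{in }\Om,\\[4pt]
\int_\Om m\dd x=1,\qquad 0<m\le\kappa & \text{in }\ov\Om,\\[4pt]
p\ge0,\qquad \spt(p)\subseteq\{m=\kappa\}. &
\end{array}
\right.
\end{equation}

Building on \cite{MS15}, M\'esz\'aros and Silva \cite[Theorems 3.1--3.3]{MS18} solved both systems when $H$ has growth of order $q'=q/(q-1)$ with $q>d\ge2$. They minimize a cost $\cB(m,w)+\cF(m)$ under a Fokker--Planck constraint. To pass from a minimizer to a solution, they compute the conjugate and the subdifferential of the convex functional $\cB$, which requires identifying the closure of a set of dual variables in $(W^{1,q})^*\times (L^{q'})^d$. They then apply a sum rule and a description of normal cones. The positivity of $m$ is deduced from the Harnack inequality of \cite{Tru} and a reflection across the boundary.

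Later variational works, such as \cite{CC19,CCV,Kong}, reach other growth rates for local couplings. They rely on linearization, convex duality and the regularity theory of ergodic Hamilton--Jacobi equations, and they do not address general functionals $\cF$ or density constraints.

Here we prove the existence theorems of \cite{MS18} in full, by a more direct route. We keep the same variational problems and the same intermediate goals: the optimal drift $w/m$ lies in $L^q$, and therefore $m>0$. These goals, and then the multipliers, are reached as follows.
\begin{enumerate}
\item Moving from a minimizer towards one fixed positive density shows, by monotone convergence, that $w/m\in L^q$.
\item Testing the Fokker--Planck equation with one negative power of $m+\e$ shows that $m>0$ on $\ov\Om$. No iteration or localization is needed, and boundary points are treated like interior ones.
\item Divergence-free variations of $w$ produce $u$, while $\lambda$ and $p$ are given by explicit formulas.
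\end{enumerate}
The only result of elliptic theory that we quote is the $L^q$ gradient estimate for the Neumann Laplacian, which \cite{MS18} also uses. The continuity of $H$ in $x$ and the associated modulus of continuity, both assumed in \cite{MS18}, are not needed, and $\partial\Om$ may be $C^1$ rather than $C^{1,1}$.

The individual devices have precedents. The coercivity estimate is a computation from \cite{MS18}; we apply it directly to minimizing sequences, as in \cite{CC19,CCV}, so that no auxiliary density constraint is needed to find minimizers. Monotone convergence of difference quotients is a standard tool for convex integrands, and $u$ is recovered in the way the pressure is recovered in incompressible fluid mechanics. Testing with negative powers is due to Moser \cite{Mos}. Combining H\"older continuity with the integrability of a negative power to exclude zeros is an idea used by Bernis and Friedman \cite{BF} for thin films. Healey and Kr\"omer \cite{HK} used it in elasticity for the same purpose as here, namely to differentiate the energy at a minimizer.

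Section \ref{sec:prelim} fixes the assumptions and records elementary properties of $\cB$. In Section \ref{sec:var} we solve the variational problems and derive \eqref{MFG1} and \eqref{MFG2}. Section \ref{sec:local} specializes the results to local couplings. The positivity lemma is proved in the appendix.

\section{Preliminary results}\label{sec:prelim}

Throughout, $q>d\ge2$ and $\Om\subset\R^d$ is a bounded connected open set with $C^1$ boundary. (Connectedness is also used in \cite{MS18}, through the Poincar\'e--Wirtinger inequality.) We write $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the norms of $L^r$ and $W^{1,r}$, and $r'=r/(r-1)$. By Morrey's theorem, $W^{1,q}(\Om)$ embeds in $C^{0,1-d/q}(\ov\Om)$, and we always use the continuous representative. The cone of nonnegative elements of $W^{1,q}(\Om)$ is denoted by $W^{1,q}_+(\Om)$.

We quote the following classical result on the Laplacian, which is equivalent to the Helmholtz decomposition of $L^r(\Om)^d$.

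\begin{theorem}[see \cite{SS}]\label{thm:neumann}
Let $1<r<\infty$. For each $g\in L^r(\Om)^d$ there is a unique $\varphi\in W^{1,r}(\Om)$ with zero mean such that $\int_\Om(\nabla\varphi-g)\cdot\nabla\psi\dd x=0$ for all $\psi\in W^{1,r'}(\Om)$. It satisfies $\|\varphi\|_{1,r}\le C(\Om,r)\|g\|_r$.
\end{theorem}

The Hamiltonian $H:\Om\times\R^d\to\R$ is measurable in $x$, strictly convex and differentiable in $\xi$, and for some $C_1,C_2>0$ it satisfies
\begin{equation}\label{eq:H}
\frac{1}{q'C_1}|\xi|^{q'}-C_2\le H(x,\xi)\le\frac{C_1}{q'}|\xi|^{q'}+C_2 .
\end{equation}
Its Legendre transform $H^*(x,\eta)=\sup_\xi\{\xi\cdot\eta-H(x,\xi)\}$ then obeys
\begin{equation}\label{eq:Hstar}
\frac{C_1^{1-q}}{q}|\eta|^q-C_2\le H^*(x,\eta)\le\frac{C_1^{q-1}}{q}|\eta|^q+C_2 .
\end{equation}
Moreover, $H^*(x,\cdot)$ is differentiable and its gradient is the inverse of $\nabla_\xi H(x,\cdot)$; see \cite[Section 26]{Roc}. The supremum can be taken over $\mathbb Q^d$, and gradients are limits of difference quotients. Hence $H^*$, $\nabla_\eta H^*$ and $\nabla_\xi H$ are measurable in $x$; by convexity, they are continuous in the second variable. Convexity also bounds $(1+|\xi|)|\nabla_\xi H(x,\xi)|$ by the oscillation of $H(x,\cdot)$ on the ball of center $\xi$ and radius $1+|\xi|$, so that
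\begin{equation}\label{eq:gradH}
|\nabla_\xi H(x,\xi)|^q\le C\big(1+|\xi|^{q'}\big).
\end{equation}

For $m\ge0$ and $w\in\R^d$, set
\[
b(x,m,w):=\sup_{\xi\in\R^d}\{-mH(x,\xi)-\xi\cdot w\}=
\begin{cases}
mH^*(x,-w/m)&\text{if }m>0,\\
0&\text{if }m=0,\ w=0,\\
+\infty&\text{if }m=0,\ w\ne0.
\end{cases}
\]
As a supremum of linear functions, $b(x,\cdot,\cdot)$ is convex, lower semicontinuous and positively homogeneous of degree one. Also $b\ge-C_2m$. Where $m>0$ it is differentiable, and with $\xi=\nabla_\eta H^*(x,-w/m)$ we have
\begin{equation}\label{eq:b}
w=-m\nabla_\xi H(x,\xi),\qquad b=-mH(x,\xi)-\xi\cdot w,\qquad \nabla_{(m,w)}b=\big(-H(x,\xi),-\xi\big).
\end{equation}
On $W^{1,q}_+(\Om)\times L^q(\Om)^d$ we define
\[
\cB(m,w):=\int_\Om b(x,m(x),w(x))\dd x\in\R\cup\{+\infty\}.
\]

\begin{lemma}\label{lem:B}
The functional $\cB$ is convex and weakly lower semicontinuous. It is finite at $(m,w)$ whenever $m>0$ on $\ov\Om$. If $\cB(m,w)<\infty$ and $\int_\Om m\dd x=1$, then $w=0$ a.e.\ on $\{m=0\}$ and
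\begin{equation}\label{eq:E}
\|w\|_q^q\le E\,\|m\|_\infty^{q-1},\qquad\text{where } E:=qC_1^{q-1}\big(\cB(m,w)+C_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Fatou's lemma, applied to $b+C_2m\ge0$ along a.e.\ convergent subsequences, shows that $\cB$ is strongly lower semicontinuous. Being convex, it is weakly lower semicontinuous. The other claims follow from the definition of $b$ and from \eqref{eq:Hstar}, whose lower bound gives $|w|^q\le qC_1^{q-1}(b+C_2m)\,m^{q-1}$ wherever $b<\infty$.
\end{proof}

\section{The variational problems}\label{sec:var}

Let $\cF:W^{1,q}(\Om)\to\R$. As in \cite{MS18}, we assume that
\begin{equation}\label{eq:F}
\begin{array}{l}
\cF\text{ is sequentially weakly lower semicontinuous,}\\[2pt]
\cF\text{ has a G\^ateaux derivative }D\cF(m)\in W^{1,q}(\Om)^*\text{ at each }m\in W^{1,q}_+(\Om),\\[2pt]
\cF\text{ is bounded from below on }\{m:0\le m\le R\}\text{ for each }R>0,
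\end{array}
\end{equation}
and that the upper bound $\kappa$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\in W^{1,q}(\Om),\qquad \min_{\ov\Om}\kappa>0,\qquad \int_\Om\kappa\dd x>1 .
\end{equation}
Introduce the spaces
\begin{align*}
Y&:=\Big\{u\in W^{1,q'}(\Om):\ \int_\Om u\dd x=0\Big\},\\
Z&:=\Big\{z\in L^q(\Om)^d:\ \int_\Om z\cdot\nabla\varphi\dd x=0\ \text{ for all }\varphi\in W^{1,q'}(\Om)\Big\}.
\end{align*}
The condition $w-\nabla m\in Z$ is the weak form of the equation $-\Delta m+\diver w=0$ with $(\nabla m-w)\cdot n=0$ on $\partial\Om$, where $n$ is the outward normal. The admissible sets are
\begin{align*}
\cK_1&:=\Big\{(m,w)\in W^{1,q}_+(\Om)\times L^q(\Om)^d:\ w-\nabla m\in Z,\ \int_\Om m\dd x=1\Big\},\\
\cK_2&:=\{(m,w)\in\cK_1:\ m\le\kappa\}.
\end{align*}
Both are closed and convex. For $i=1,2$ we consider the problem
\[
\text{minimize }\ \cJ(m,w):=\cB(m,w)+\cF(m)\quad\text{over }\cK_i.\tag{P$_i$}
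\]
The pair $(1/|\Om|,0)\in\cK_1$ has finite cost. So does
\begin{equation}\label{eq:mhat}
(\hat m,\nabla\hat m)\in\cK_2,\qquad \hat m:=\kappa/\|\kappa\|_1 .
\end{equation}

\subsection{Existence of minimizers}

\begin{theorem}\label{thm:min}
Under \eqref{eq:F} and \eqref{eq:kappa}, problem {\rm(P$_2$)} has a solution. If \eqref{eq:F} holds and $\cF\ge C_\cF$ on $W^{1,q}_+(\Om)$ for some $C_\cF\in\R$, then {\rm(P$_1$)} has a solution. Each solution of {\rm(P$_1$)} then satisfies
\[
\|m\|_\infty\le\max\{c,c^qE_0\},\qquad \|w\|_q^q\le E_0\|m\|_\infty^{q-1},
\]
where $c=c(\Om,q)$ and $E_0:=qC_1^{q-1}\big(\cF(1/|\Om|)+2C_2-C_\cF\big)$.
\end{theorem}

\begin{proof}
Let $(m,w)\in\cK_1$ have finite cost. Theorem \ref{thm:neumann}, with $g=w$ and $\varphi=m-1/|\Om|$, and Morrey's inequality give
\[
\|m\|_{1,q}\le C(1+\|w\|_q),\qquad \|m\|_\infty\le c\max\{1,\|w\|_q\}.
\]
If $\|m\|_\infty>c$, then $\|m\|_\infty^q\le c^q\|w\|_q^q\le c^qE\|m\|_\infty^{q-1}$ by \eqref{eq:E}. In all cases,
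\begin{equation}\label{eq:sup}
\|m\|_\infty\le\max\{c,c^qE\}.
\end{equation}
Thus an upper bound on $\cB(m,w)$ bounds, in turn, $\|m\|_\infty$, $\|w\|_q$ and $\|m\|_{1,q}$.

In either problem $\cF$ is bounded from below on the admissible set, so $\cB$ is bounded along a minimizing sequence. A subsequence therefore converges weakly in $W^{1,q}(\Om)\times L^q(\Om)^d$. Its limit is admissible, and it is a minimizer by Lemma \ref{lem:B} and \eqref{eq:F}.

Finally, comparing a solution of (P$_1$) with $(1/|\Om|,0)$ and using $\cB(1/|\Om|,0)\le C_2$ gives $E\le E_0$. The stated bounds are then \eqref{eq:sup} and \eqref{eq:E}.
\end{proof}

\subsection{From minimizers to the Mean Field Game systems}

Let $\mathcal M(\ov\Om)$ be the space of finite Radon measures on $\ov\Om$. For $(m,u,p,\lambda)\in W^{1,q}(\Om)\times Y\times\mathcal M(\ov\Om)\times\R$, the two equations of \eqref{MFG2}, together with their boundary conditions, mean that
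\begin{gather}
\int_\Om\big[\nabla u\cdot\nabla\varphi+(H(x,\nabla u)+\lambda)\varphi\big]\dd x-\int_{\ov\Om}\varphi\dd p=\langle D\cF(m),\varphi\rangle\quad\forall\,\varphi\in W^{1,q}(\Om),\label{eq:HJ}\\
\nabla m+m\nabla_\xi H(\cdot,\nabla u)\in Z.\label{eq:FP}
\end{gather}
For \eqref{MFG1} the meaning is the same, with $p=0$. This is the notion of solution used in \cite{MS18}.

\begin{theorem}\label{thm:MFG1}
Assume \eqref{eq:F}, and that $\cF$ is bounded from below on $W^{1,q}_+(\Om)$. Then \eqref{MFG1} has a solution $(m,u,\lambda)\in W^{1,q}(\Om)\times Y\times\R$.
\end{theorem}

\begin{theorem}\label{thm:MFG2}
Assume \eqref{eq:F} and \eqref{eq:kappa}. Then \eqref{MFG2} has a solution. More precisely, for every solution $(m,w)$ of {\rm(P$_2$)} there is $(u,p,\lambda)\in Y\times\mathcal M(\ov\Om)\times\R$ such that $(m,u,p,\lambda)$ solves \eqref{MFG2} and $w=-m\nabla_\xi H(\cdot,\nabla u)$.
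\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:MFG2}]
Let $(m,w)$ solve (P$_2$); such a pair exists by Theorem \ref{thm:min}. Put
\[
P:=\{x\in\Om:m(x)>0\},\qquad \xi:=\nabla_\eta H^*(\cdot,-w/m)\quad\text{on }P.
\]

\emph{Step 1: the first variation.} Let $(\tilde m,\tilde w)\in\cK_2$ have finite cost. For $0<t\le1$ set
\[
(m_t,w_t):=(1-t)(m,w)+t(\tilde m,\tilde w)\in\cK_2,\qquad Q_t:=\frac{b(\cdot,m_t,w_t)-b(\cdot,m,w)}{t}.
\]
By convexity, $Q_t$ decreases as $t\downarrow0$, starting from $Q_1\in L^1(\Om)$. We compute its pointwise limit from \eqref{eq:b} on $P$, and from homogeneity on $\Om\setminus P$, where $(m,w)=(0,0)$ a.e.:
\[
Q_0=\begin{cases}
-H(\cdot,\xi)(\tilde m-m)-\xi\cdot(\tilde w-w)&\text{on }P,\\
b(\cdot,\tilde m,\tilde w)&\text{on }\Om\setminus P.
\end{cases}
\]
Minimality gives $\int_\Om Q_t\dd x\ge-(\cF(m_t)-\cF(m))/t$. By monotone convergence,
\begin{equation}\label{eq:var}
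\int_\Om Q_0\dd x\ge-\langle D\cF(m),\tilde m-m\rangle .
\end{equation}
Since $Q_0\le Q_1$, it follows in particular that $Q_0\in L^1(\Om)$.

\smallskip
\emph{Step 2: the density is positive.} Take $(\tilde m,\tilde w)=(\hat m,\nabla\hat m)$ from \eqref{eq:mhat}. By \eqref{eq:b},
\[
\hat m\,H(\cdot,\xi)+\xi\cdot\nabla\hat m=-Q_0-b(\cdot,m,w)\in L^1(P).
\]
Since $\min_{\ov\Om}\hat m>0$, \eqref{eq:H} and Young's inequality bound the left-hand side from below by $C^{-1}|\xi|^{q'}-C(1+|\nabla\hat m|^q)$. Hence $\xi\in L^{q'}(P)^d$.

Define $v:=-\nabla_\xi H(\cdot,\xi)$ on $P$ and $v:=0$ elsewhere. Then $v\in L^q(\Om)^d$ by \eqref{eq:gradH}, and $w=mv$ a.e.\ in $\Om$ by \eqref{eq:b}. Since $w-\nabla m\in Z$, Lemma \ref{lem:pos} shows that $m>0$ on $\ov\Om$. In particular $P=\Om$.

\smallskip
\emph{Step 3: the value function.} By \eqref{eq:H}, the formula
\[
\ell(\varphi):=\langle D\cF(m),\varphi\rangle-\int_\Om\big[\xi\cdot\nabla\varphi+H(x,\xi)\varphi\big]\dd x
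\]
defines a linear functional on $W^{1,q}(\Om)$. Let $z\in Z$, and let $\tilde m\in W^{1,q}(\Om)$ satisfy
\begin{equation}\label{eq:adm}
0<\tilde m\le\kappa\ \text{ on }\ov\Om,\qquad\int_\Om\tilde m\dd x=1 .
\end{equation}
The pair $(\tilde m,\,w+\nabla(\tilde m-m)+z)$ lies in $\cK_2$ and has finite cost, and for this pair \eqref{eq:var} reads
\begin{equation}\label{eq:VI}
\ell(\tilde m-m)\ge\int_\Om\xi\cdot z\dd x .
\end{equation}
Choosing $\tilde m=m$ and replacing $z$ by $\pm z$, we see that $\xi$ annihilates $Z$. The subspace $\{\nabla u:u\in Y\}$ is closed in $L^{q'}(\Om)^d$ by the Poincar\'e--Wirtinger inequality, and $Z$ is its annihilator. By the Hahn--Banach theorem, $\xi=\nabla u$ for some $u\in Y$. Thus $w=-m\nabla_\xi H(\cdot,\nabla u)$, and \eqref{eq:FP} holds.

\smallskip
\emph{Step 4: the ergodic constant and the pressure.} Let $\sigma:=\kappa-m\ge0$, whose integral is positive by \eqref{eq:kappa}. Define
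\[
\lambda:=\frac{\ell(\sigma)}{\int_\Om\sigma\dd x},\qquad p(\varphi):=\lambda\int_\Om\varphi\dd x-\ell(\varphi)\quad\text{for }\varphi\in W^{1,q}(\Om).
\]
Given $\varphi\in W^{1,q}_+(\Om)$, set $a:=\int_\Om\varphi\dd x\big/\int_\Om\sigma\dd x$ and $\tilde m:=m+t(a\sigma-\varphi)$. For small $t>0$ this function satisfies \eqref{eq:adm}, because $\min_{\ov\Om}m>0$ and $\kappa-\tilde m=(1-ta)\sigma+t\varphi$. So \eqref{eq:VI} with $z=0$ yields
\[
p(\varphi)=\ell(a\sigma-\varphi)\ge0 .
\]
Consequently $|p(\varphi)|\le p(1)\|\varphi\|_\infty$ for every $\varphi\in W^{1,q}(\Om)$. This space is dense in $C(\ov\Om)$, so by the Riesz theorem $p$ is a nonnegative finite measure on $\ov\Om$. The definition of $p$ is exactly \eqref{eq:HJ}. The definition of $\lambda$ says that $\int_{\ov\Om}(\kappa-m)\dd p=0$, whence $\spt(p)\subseteq\{m=\kappa\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MFG1}]
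Let $(m,w)$ be a solution of (P$_1$), given by Theorem \ref{thm:min}. The function $\kappa:=m+1$ satisfies \eqref{eq:kappa}, and $(m,w)$ solves (P$_2$) for this $\kappa$. Apply Theorem \ref{thm:MFG2}. The set $\{m=\kappa\}$ is empty, so $p=0$.
\end{proof}

\begin{remark}
Finite cost alone does not force positivity. If $x_0\in\Om$ and $m$ is the multiple of $|x-x_0|^q$ with unit mass, then $(m,\nabla m)\in\cK_1$ has finite cost, although $m(x_0)=0$. It is minimality, used in Step 2, that excludes such densities.
\end{remark}

\section{An application to local couplings}\label{sec:local}

We now recover \cite[Corollary 3.5]{MS18}, including the additional integrability of $\nabla u$.

\begin{corollary}
Let $f:\Om\times\R\to\R$ be a Carath\'eodory function such that $a_R:=\sup_{|\tau|\le R}|f(\cdot,\tau)|\in L^1(\Om)$ for all $R>0$, and set $F(x,\tau):=\int_0^\tau f(x,\theta)\dd\theta$. Under \eqref{eq:kappa}, system \eqref{MFG2} with right-hand side $f(x,m)$ has a solution. If there is $\gamma\in L^1(\Om)$ such that $F(x,\tau)\ge\gamma(x)$ for a.e.\ $x$ and all $\tau\ge0$, then \eqref{MFG1} with right-hand side $f(x,m)$ has a solution. In both cases $u\in W^{1,s}(\Om)$ for all $1<s<d/(d-1)$.
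\end{corollary}

\begin{proof}
Let $\cF(m):=\int_\Om F(x,m)\dd x$. On $\{\|m\|_\infty\le R\}$ this functional is bounded, and it is Lipschitz for the uniform norm with constant $\|a_R\|_1$. Since $W^{1,q}(\Om)$ embeds compactly in $C(\ov\Om)$, it is sequentially weakly continuous. Dominated convergence gives $\langle D\cF(m),\varphi\rangle=\int_\Om f(x,m)\varphi\dd x$. So \eqref{eq:F} holds, and existence follows from Theorems \ref{thm:MFG1} and \ref{thm:MFG2}.

By \eqref{eq:HJ}, there is a finite measure $\nu$ such that $\int_\Om\nabla u\cdot\nabla\varphi\dd x=\int_{\ov\Om}\varphi\dd\nu$ for all $\varphi\in W^{1,q}(\Om)$. It suffices to treat $q'\le s<d/(d-1)$, that is, $d<s'\le q$. Given $g\in L^q(\Om)^d$, let $\varphi$ be given by Theorem \ref{thm:neumann} with $r=q$. It is also the solution for $r=s'$, so
\[
\Big|\int_\Om g\cdot\nabla u\dd x\Big|=\Big|\int_{\ov\Om}\varphi\dd\nu\Big|\le C\|\varphi\|_{1,s'}\le C\|g\|_{s'} .
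\]
Hence $\nabla u\in L^s(\Om)^d$. Also $u\in L^s(\Om)$, because $W^{1,1}(\Om)\subset L^{d/(d-1)}(\Om)$.
\end{proof}

\appendix
\section{Positivity of the density}

The following lemma was used in Step 2 of the proof of Theorem \ref{thm:MFG2}. It replaces the appendix of \cite{MS18}, and its proof needs only the Sobolev and Morrey inequalities.

\begin{lemma}\label{lem:pos}
Let $v\in L^q(\Om)^d$ and $m\in W^{1,q}_+(\Om)$, with $m\not\equiv0$. Suppose that
\[
\int_\Om(\nabla m-mv)\cdot\nabla\varphi\dd x=0\qquad\forall\,\varphi\in W^{1,q}(\Om).
\]
Then $m>0$ on $\ov\Om$.
\end{lemma}

\begin{proof}
We may assume that $v=0$ on $\{m=0\}$. Let $\alpha:=1-d/q$, $k:=d/\alpha$ and $1/r:=1/2-1/q$. Since $q>d\ge2$, we have $2<r<\infty$ and $W^{1,2}(\Om)\hookrightarrow L^r(\Om)$. For $\e>0$ put $g_\e:=(m+\e)^{-k}$. The test function $\varphi=(m+\e)^{-2k-1}$ gives
\[
\int_\Om|\nabla g_\e|^2\dd x=-k\int_\Om\frac{m}{m+\e}\,g_\e\,v\cdot\nabla g_\e\dd x,
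\qquad\text{so}\qquad \|\nabla g_\e\|_2\le k\|g_\e v\|_2 .
\]
On the set $\{m>\frac12\max m\}$, which has positive measure, $g_\e$ is bounded uniformly in $\e$. The Sobolev--Poincar\'e inequality therefore gives $\|g_\e\|_r\le C_0(\|\nabla g_\e\|_2+1)$, with $C_0$ independent of $\e$. Splitting $\Om$ into $\{m<\delta\}$ and $\{m\ge\delta\}$ and using H\"older's inequality, we obtain for every $\delta>0$
\[
\|g_\e\|_r\le C_0k\,\|v\|_{L^q(\{0<m<\delta\})}\,\|g_\e\|_r+C_0\big(k\delta^{-k}\|v\|_2+1\big).
\]
The sets $\{0<m<\delta\}$ decrease to the empty set as $\delta\downarrow0$. So we can fix $\delta$, independently of $\e$, such that the coefficient of $\|g_\e\|_r$ on the right is at most $1/2$. Each $g_\e$ is bounded, so that term can be absorbed, and
\begin{equation}\label{eq:neg}
\sup_{\e>0}\|g_\e\|_r<\infty .
\end{equation}

Suppose that $m(x_0)=0$ for some $x_0\in\ov\Om$. For small $\rho>0$, the set $\Om\cap B_\rho(x_0)$ has measure at least $\rho^d/C$, and on it $m\le C\rho^\alpha$ by Morrey's inequality. Taking $\e=\rho^\alpha$, we find
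\[
\|g_\e\|_r\ge C^{-1}\rho^{-\alpha k+d/r}=C^{-1}\rho^{-d(1-1/r)}\longrightarrow\infty\qquad\text{as }\rho\downarrow0,
\]
which contradicts \eqref{eq:neg}.
\end{proof}

\end{document}
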